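# Non-real zeros of Witten zeta functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Riemann–von Mangoldt formula for the Witten zeta function of every irreducible root system, and show that the real parts of its zeros average to $1/h$, where $h$ is the Coxeter number. For $\mathrm{SU}(3)$, $\mathrm{Spin}(5)$ and $G_2$, almost all zeros lie arbitrarily close to the line $\Re s=1/h$, on which the Lindelöf hypothesis holds in mean square. The analogue of the Riemann hypothesis is false in every rank greater than one.

## 1. Introduction

Let $\Phi$ be an irreducible root system of rank $n$, with $r$ positive roots and Coxeter number $h=2r/n$. The *Witten zeta function* [27, 28] of $\Phi$ is
$$\zeta_\Phi(s)=\sum_{\pi}(\dim\pi)^{-s},$$
with $\pi$ running through the irreducible representations of the corresponding simply connected compact group. It converges for $\Re s>2/h$ [16] and continues meromorphically to $\mathbb C$. For $\Phi=A_1$ it is the Riemann zeta function. The non-real zeros of that function are counted by the Riemann–von Mangoldt formula, cluster around $\Re s=1/2$ by the Bohr–Landau theorem, and are expected to lie on this line. We consider the same questions in higher rank.

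**Problem.** For $n\ge2$, how many zeros does $\zeta_\Phi(s)$ have up to height $T$? Do they cluster around a line? Do they lie on it?

Much is known on the real axis: see [3, 15, 21, 23] for the zeros at negative integers, [5] for the origin, and [4, 17] for the poles. Off the axis, Zhao [29, Problem 1] asked for the non-trivial zeros of the Euler–Zagier multiple zeta functions. Nakamura and Pańkowski [19] found such zeros, and also zeros of multivariable Witten zeta functions. The latter result singles out one variable and does not apply to $\zeta_\Phi(s)$. To our knowledge, none of the three questions has been answered for any $\Phi$ of rank $n\ge 2$. We assume $n\geq2$ from now on.

Weyl's dimension formula gives $\zeta_\Phi(s)=\sum_{m\in\mathbb N^n}P(m)^{-s}$, where $P$ is a product of $r$ linear forms. For instance,
$$P_{A_2}=\tfrac12x_1x_2(x_1+x_2),\qquad P_{B_2}=\tfrac16x_1x_2(x_1+x_2)(x_1+2x_2).$$
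On the simplex $\{x_i>0,\ \sum x_i=r\}$, the polynomial $P$ attains its maximum at a unique point $x^*$. Put
$$D=P(x^*),\qquad H=\det\big(-\partial_i\partial_j\log P(x^*)\big).$$
Our first main result counts the zeros $\beta+i\gamma$, always with multiplicity.

**Theorem 1.1.** *There is $t_0>0$ such that the zeros of $\zeta_\Phi$ with $\gamma>t_0$ have bounded real part. The number of those with $t_0<\gamma\le T$ is*
$$N_\Phi(T)=\frac{rT}{2\pi}\log\frac{T}{2\pi e}+\frac{T}{2\pi}\log D+O(\log T),$$
*and*
$$\sum_{t_0<\gamma\le T}\Big(\beta-\frac1h\Big)=-\frac{T}{2\pi}\log\big(D^{1/h}H^{1/2}\big)+O(\log T).$$

For $\mathrm{SU}(3)$ we have $D=H^{-1}=27/8$, and the two main terms are $\frac{3T}{2\pi}\log\frac{3T}{4\pi e}$ and $\frac{T}{4\pi}\log\frac32$.

The theorem singles out $\Re s=1/h$ as the only possible critical line. Our second main result shows that in rank two the zeros do cluster there.

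**Theorem 1.2.** *(a) If $\Phi$ is $A_2$, $B_2$ or $G_2$, then*
$$\sum_{t_0<\gamma\le T}\Big|\beta-\frac1h\Big|\ll T\sqrt{\log T}.$$
*(b) For every $\Phi$ and $\varepsilon>0$, all but $O_\varepsilon(T)$ of the zeros with $t_0<\gamma\le T$ satisfy*
$$\Big|\beta-\frac1h\Big|\le\frac{n-2}{2r}+\varepsilon.$$

We expect clustering in every rank, but do not prove it for $n\ge3$.

**Conjecture 1.3.** For every $\Phi$ and $\varepsilon>0$, only $o(T\log T)$ of these zeros satisfy $|\beta-1/h|>\varepsilon$.

A proof must use more than the curvature of the level sets of $P$. For a sum of four squares, where $n=4$ and the degree is $r=2$, the zeta function is $8(1-4^{1-s})\zeta(s)\zeta(s-1)$. Its zeros cluster on the lines $\Re s=1/r$ and $\Re s=(n-1)/r$, which are the edges of the strip in (b).

The last question has a negative answer, which also shows that $O_\varepsilon(T)$ in (b) is optimal for small $\varepsilon$.

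**Theorem 1.4.** *For large $T$, the function $\zeta_\Phi$ has $\gg T$ zeros with $\beta>2/h$ and $t_0<\gamma\le T$.*

Theorem 1.1 requires control of $\zeta_\Phi$ in a whole quadrant of the left half-plane. We obtain it from a representation of $\zeta_\Phi$ as an integral of Hurwitz zeta functions [3, 14], together with the Weyl group symmetry. Theorem 1.2 rests on the following estimate.

**Theorem 1.5.** *There is $c>0$ such that, for fixed $\sigma>0$ and $T\geq2$,*
$$\frac1T\int_T^{2T}|\zeta_\Phi(\sigma+it)|^2dt\ll\begin{cases}T^{n-2r\sigma}&\sigma<1/r,\\ T^{n-1-r\sigma}\exp(c\sqrt{\log T})&1/r\le\sigma\le (n-1)/r,\\ 1&\sigma>(n-1)/r.\end{cases}$$

For $n=2$, the middle case is the Lindelöf hypothesis in mean square on $\Re s=1/h$. Mean square bounds of this kind are known for Epstein zeta functions [13]. Here the level sets of $P$ are unbounded, so our estimates have to be uniform in boxes of every shape. The same estimates also count representations.

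**Theorem 1.6.** *The number $R_\Phi(x)$ of irreducible representations of dimension at most $x$ satisfies*
$$R_\Phi(x)=\sum_{\rho>0}\operatorname*{Res}_{s=\rho}\frac{\zeta_\Phi(s)x^s}{s}+O_\varepsilon\big(x^{\frac2h\cdot\frac{n-1}{n+1}+\varepsilon}\big).$$

For $\mathrm{SU}(3)$ the error is $O(x^{2/9+\varepsilon})$, improving the bound $O(x^{1/3})$ of Bridges, Bringmann and Franke [6]. See [20] and [7] for earlier results in types $B_2$ and $A_n$.

Section 2 collects properties of $P$. Section 3 treats the left half-plane, and Section 4 deduces Theorem 1.1. Section 5 derives Theorems 1.5 and 1.2 from a spacing lemma, which is proved in Section 6. Sections 7 and 8 prove Theorems 1.4 and 1.6.

## 2. The dimension polynomial and its dual

We use the following notation. Implied constants may depend on $\Phi$.

- $s=\sigma+it$, $q=e^{\pi is}$, $e(x)=e^{2\pi ix}$ and $\mathbf 1=(1,\dots,1)$. Products $xy$ and quotients $x/y$ of vectors are taken coordinatewise.
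- Weights are written in the basis of fundamental weights, so the dominant chamber is $C=\mathbb R_{>0}^n$. The Weyl group $W$ lies in $\mathrm{GL}_n(\mathbb Z)$ and has length function $l$.
- For $\alpha\in\Phi^+$, the vector $a_\alpha\in\mathbb Z_{\ge0}^n$ expresses $\alpha^\vee$ in simple coroots, and $\ell_\alpha(x)=a_\alpha\cdot x$. The simple roots give the forms $x_1,\dots,x_n$.
- $Q=\prod_{\alpha\in\Phi^+}\ell_\alpha$ and $K=Q(\mathbf 1)$, so that $P=Q/K$. We put $\xi(s)=K^{-s}\zeta_\Phi(s)=\sum_{m\in\mathbb N^n} Q(m)^{-s}$.

We use a general theorem on Dirichlet series [9, 24]. If a polynomial $Q$ has non-negative coefficients and involves every variable, then $\sum Q(m)^{-s}$ is meromorphic on $\mathbb C$, has only real poles, and is bounded by a power of $|t|$ for $|t|\ge1$ in each vertical strip.

The first lemma is the standard argument behind the abscissa $2/h$; compare [10, 16].

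**Lemma 2.1.** *For $x\in C$, we have $Q(x)\ge(x_1\cdots x_n)^{r/n}(\max x_i/\min x_i)^{1/n}$.*

*Proof.* Number the simple roots so that $x_1\le\dots\le x_n$. Let $r_k$ count the positive roots supported on the first $k$ of them. Then
$$Q(x)\ge\prod_{k=1}^nx_k^{r_k-r_{k-1}}=(x_1\cdots x_n)^{r/n}\prod_{k=1}^{n-1}(x_{k+1}/x_k)^{kr/n-r_k}.$$
Each component of a proper parabolic subsystem has Coxeter number less than $h$, since its highest root has smaller height. So $kr/n-r_k$ is positive for $0<k<n$, and hence at least $1/n$. ∎

Call a smooth function $F:C\to\mathbb R$ *admissible* if

1. $F(cx)=F(x)+r\log c$ for $c>0$;
2. $x^\nu\partial^\nu F$ is bounded for each multi-index $\nu\ne0$;
3. $x_i\partial_iF\ge1$ for each $i$;
4. the matrix $(-x_ix_j\partial_i\partial_jF)$ is uniformly positive definite.

Euler's identity then gives $1\le x_i\partial_iF\le r$. For $M\in C$, the rescaled function $F_M(y)=F(My)-F(M)$ is admissible with the same constants.

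**Lemma 2.2.** *The function $\log Q$ is admissible. If $F$ is admissible, then $\nabla F$ is a diffeomorphism of $C$. Denoting its inverse by $x(\mu)$, the Legendre transform*
$$F^*(\mu)=\min_{x\in C}\big(\mu\cdot x-F(x)\big)=r-F(x(\mu))$$
*is admissible, with $\nabla F^*(\mu)=x(\mu)$ and $F^{**}=F$.*

*Proof.* For $\log Q$, property (1) is clear, (2) follows from $0\le a_{\alpha,i}x_i\le\ell_\alpha(x)$, and the simple roots alone give (3) and (4).

Let $F$ be admissible and put $X=\max x_i$. By (1) and (3),
$$F(x)\le F(\mathbf 1)+r\log X+\sum_i\log(x_i/X).$$
For $\mu\in C$, the strictly convex function $\mu\cdot x-F(x)$ therefore tends to $+\infty$ at the boundary of $C$ and at infinity. It has a unique critical point $x(\mu)$, which is non-degenerate. The stated identities follow, and so does (1) for $F^*$.

Put $u_i=\log x_i$ and $v_i=\log\mu_i=\log(x_i\partial_iF)-u_i$. The map $u\mapsto v$ has bounded derivatives of each positive order. Its Jacobian matrix $(x_ix_j\partial_i\partial_jF/(x_i\partial_iF))$ has bounded inverse by (4). So $v\mapsto u$ also has bounded derivatives. As $\mu_i\partial_iF^*=e^{u_i+v_i}\in[1,r]$, we obtain (2) and (3) for $F^*$. Property (4) follows because the Hessians of $F$ and $F^*$ are inverse to each other. ∎

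For $F=\log Q$, put $H(\mu)=\det(-F''(x(\mu)))$. Then $x(\mathbf 1)=x^*$ and $H(\mathbf 1)=H$. Admissibility of $F$ and $F^*$ gives
$$H(\mu)\asymp(\mu_1\cdots\mu_n)^2,\qquad F^*(\mu)-F^*(\mathbf 1)\ge\log(\mu_1\cdots\mu_n)\qquad(\mu\in\mathbb N^n).\tag{2.1}$$

## 3. An expansion of $\zeta_\Phi(s)$ in the left half-plane

In this section $F=\log Q$. For $t>0$ define, with the principal branch,
$$\chi(s)=e^{\pi in/4}\Big(\frac{s}{2\pi i}\Big)^{n/2-rs}e^{rs}D^{-s}H^{-1/2}.$$

**Proposition 3.1.** *There are $\sigma_0,t_0>0$ such that, uniformly for $\sigma\le-\sigma_0$ and $t\ge t_0$,*
$$\zeta_\Phi(s)=\chi(s)\big(1+O(t^{-1}+2^{\sigma})\big).$$

*Proof.* *Step 1: unfolding an integral representation.* Let $\mathbb T$ be the torus of all $u\in(\mathbb R/\mathbb Z)^{\Phi^+}$ with $\sum u_\alpha a_\alpha\equiv0\pmod{\mathbb Z^n}$. Let $du$ be Lebesgue measure in the coordinates indexed by non-simple roots, and put $c(s)=(2\pi i)^s/\Gamma(s)$. For $\sigma>1$ we have ([3, Proposition 2.2], see also [14, Chapter 4])
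$$\Big(\sum_{w\in W}q^{l(w)}\Big)\xi(s)=c(s)^r\int_{\mathbb T}\prod_{\alpha\in\Phi^+}\zeta(1-s,\{u_\alpha\})\,du,\tag{3.1}$$
where $\zeta(s,u)$ is the Hurwitz zeta function. For $\mu\in\mathbb R^n$ and $\sigma>1$, define
$$J_s(\mu)=c(s)^r\int_{\Pi(\mu)}\prod_\alpha u_\alpha^{s-1}du,\qquad\Pi(\mu)=\Big\{u\in\mathbb R_{\ge0}^{\Phi^+}:\sum u_\alpha a_\alpha=\mu\Big\}.$$
This is continuous in $\mu$ and vanishes for $\mu\notin C$. We claim that $J_s(\mu)$ continues to $t>0$ for $\mu\in\mathbb N^n$, and that
$$\Big(\sum_{w\in W}q^{l(w)}\Big)\xi(s)=\sum_{\mu\in\mathbb N^n}J_s(\mu)\qquad(\sigma<0,\ t>0).\tag{3.2}$$

Up to a null set, $\mathbb T$ is the disjoint union of the finitely many full-dimensional polytopes $\Delta_\nu=\Pi(\nu)\cap[0,1]^{\Phi^+}$ with $\nu\in\mathbb Z^n$. Following [3, Section 3], write
$$\zeta(1-s,u)=u^{s-1}+\zeta(1-s,1+u)$$
on each of them and expand the product. The term indexed by $I\subset\Phi^+$ is the distribution $1_{\Delta_\nu}\prod_{\alpha\in I}u_\alpha^{s-1}$ applied to the function $\prod_{\alpha\notin I}\zeta(1-s,1+u_\alpha)$, which is smooth near $\Delta_\nu$.

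By Atiyah's theorem [2], a complex power of a non-negative analytic function, cut off by finitely many analytic inequalities, continues to a meromorphic family of distributions with rational poles. So our distributions are holomorphic for $t>0$, and they remain supported in $\Delta_\nu$.

For $\sigma<0$, the series $\zeta(1-s,1+u)=\sum_{k\ge1}(k+u)^{s-1}$ converges absolutely in every $C^j$-norm on $[-\frac12,\frac32]$. We may thus apply the distributions term by term. The continued integral in (3.1) becomes the absolutely convergent sum, over $\nu$ and $k\in\mathbb Z_{\ge0}^{\Phi^+}$, of the continuations of $\int_{\Delta_\nu+k}\prod u_\alpha^{s-1}du$. The finitely many translates with $\nu+\sum k_\alpha a_\alpha=\mu$ tile $\Pi(\mu)$ up to a null set. Grouping them proves the claim.

*Step 2: separating the chambers.* We next express $J_s(\mu)$ through integrals that converge for $\sigma<0$. Relations of this type go back to Aomoto [1], and the matrix below is Varchenko's [26].

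Let $G_s$ be the limit of $\prod_\alpha\ell_\alpha(x-i\eta\mathbf 1)^{-s}$ as $\eta\downarrow0$. This product is $O((1+|x|)^B\eta^{-B})$ for some $B$, locally uniformly in $s$. Hence $G_s$ is an entire family of tempered distributions (see the proof of [11, Theorem 3.1.15]). Normalize the Fourier transform by $\hat f(\mu)=\int f(x)e(\mu\cdot x)dx$. Since
$$c(s)\int_0^\infty u^{s-1}e(-uz)\,du=z^{-s}\qquad(\Im z<0,\ \sigma>0),$$
we have $\hat G_s=J_s$ for $\sigma>1$.

For $\sigma<0$, put $g_s=1_CQ^{-s}$. Then $G_s$ is the continuous function equal to $q^{l(w)}|Q|^{-s}$ on $wC$. As $|Q|$ is $W$-invariant,
$$G_s\circ v^{-1}=\sum_{w\in W}A_{vw}\,g_s\circ w^{-1},\qquad A_{vw}=q^{l(v^{-1}w)}.$$
Choose $t_1$ so that $A$ differs from the identity by less than $1/3$ in operator norm for $t>t_1$. Then $A$ and all principal submatrices of $A^{-1}$ are invertible, and their inverses differ from the identity by $O(|q|)$. The formula
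$$g_s\circ v^{-1}=\sum_w(A^{-1})_{vw}\,G_s\circ w^{-1}\tag{3.3}$$
continues $g_s$ to the half-plane $t>t_1$. The continuation is tempered, supported in $\overline C$, and homogeneous of degree $-rs$.

Its Laplace transform $L_s(z)=\langle g_s,e^{-z\cdot x}\rangle$ is holomorphic for $t>t_1$ and $\Re z\in C$, and homogeneous of degree $rs-n$ in $z$. For $\mu\in C$ and $0\le\theta\le\pi/2$, the point $e^{-i\theta}(\mu+i\eta\mathbf 1)$ has real part in $C$. Therefore
$$L_s\big(2\pi(\eta\mathbf 1-i\mu)\big)=(-2\pi i)^{rs-n}L_s(\mu+i\eta\mathbf 1).$$
Letting $\eta\downarrow0$ shows that $\hat g_s$ coincides on $C$ with
$$\Lambda_s(\mu):=(-2\pi i)^{rs-n}L_s(\mu).$$

Now let $\sigma>1$ and $t>t_1$. The Fourier transform of (3.3) is then an identity of continuous functions. Evaluate it at $\mu\in\mathbb N^n$, and put $W_\mu=\{w\in W:w^\top\mu\in C\}$. Because $J_s$ vanishes outside $C$,
$$\Lambda_s(v^\top\mu)=\sum_{w\in W_\mu}(A^{-1})_{vw}J_s(w^\top\mu)\qquad(v\in W_\mu).$$
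Solving this system gives
$$J_s(\mu)=\Lambda_s(\mu)+\sum_{w\in W_\mu}\epsilon_{\mu,w}(q)\Lambda_s(w^\top\mu),\qquad\epsilon_{\mu,w}(q)\ll|q|,\tag{3.4}$$
uniformly in $\mu$. By analytic continuation, (3.4) holds for all $t>t_1$.

*Step 3: a uniform saddle point estimate.* Let $z=-s$ with $\Re z\ge\sigma_0$. Then
$$L_s(\mu)=\int_CQ(x)^ze^{-\mu\cdot x}dx=z^{rz+n}\int_Ce^{-z(\mu\cdot x-F(x))}dx.$$
The second equality holds for real $z$ by scaling, and then for $\Re z>0$ by continuation. Substitute $x=x(\mu)y$, and put $\omega(v)=v-1-\log v$. Since $\mu=\sum_\alpha a_\alpha/\ell_\alpha(x(\mu))$, we get $\mu\cdot x-F(x)=F^*(\mu)+\phi(y)$, where
$$\phi(y)=\sum_\alpha\omega\Big(\frac{\ell_\alpha(x(\mu)y)}{\ell_\alpha(x(\mu))}\Big)\ge\sum_i\omega(y_i).$$
Each argument of $\omega$ is a convex combination of the $y_i$. So $\phi$ belongs to a compact family of convex functions with a non-degenerate minimum $\phi(\mathbf 1)=0$.

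Split the integral with a fixed smooth cutoff around $\mathbf 1$. Away from $\mathbf 1$, convexity gives $|\nabla\phi|\gg1$. The derivatives of $\phi$ are bounded by powers of $1+\max y_i^{-1}$, while
$$|e^{-z\phi}|\le\prod_i(y_ie^{1-y_i})^{\sigma_0}.$$
If $\sigma_0$ is large, we may therefore integrate by parts $n+1$ times without boundary terms. This part contributes $O(|z|^{-n-1})$.

Near $\mathbf 1$ we apply stationary phase with complex phase [11, Theorem 7.7.5]. It is uniform in our family and in $|\arg z|\le\pi/2$. Thus
$$L_s(\mu)=(2\pi)^{n/2}z^{rz+n/2}e^{-zF^*(\mu)}H(\mu)^{-1/2}\big(1+O(|z|^{-1})\big),$$
and so, uniformly in $\mu$,
$$\Lambda_s(\mu)=e^{\pi in/4}\Big(\frac s{2\pi i}\Big)^{n/2-rs}\frac{e^{sF^*(\mu)}}{H(\mu)^{1/2}}\big(1+O(|s|^{-1})\big).\tag{3.5}$$

*Step 4: summation.* By (3.5) and (2.1),
$$K^s\Lambda_s(\mathbf 1)=\chi(s)\big(1+O(t^{-1})\big),\qquad K^s\Lambda_s(\mu)\ll|\chi(s)|(\mu_1\cdots\mu_n)^{\sigma-1}.$$
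So the terms $\mu\ne\mathbf 1$ contribute $O(2^\sigma|\chi(s)|)$. Insert (3.4) into (3.2). Each point of $\mathbb N^n$ occurs at most $|W|$ times as $w^\top\mu$, and $\sum_w q^{l(w)}=1+O(|q|)$. Since $|q|=e^{-\pi t}$, the proposition follows. ∎

## 4. Deduction of Theorem 1.1

Enlarge $\sigma_0$ and $t_0$ so that the error in Proposition 3.1 has modulus at most $1/2$, so that $\zeta_\Phi(\sigma_0)\le3/2$, and so that $t_0$ is not the ordinate of a zero. Then every zero with $\gamma>t_0$ has $|\beta|<\sigma_0$. Sums over zeros will run over $t_0<\gamma\le T$.

For fixed $\sigma<\sigma_0$, Littlewood's lemma [25, §9.9] gives
$$2\pi\sum_{\beta>\sigma}(\beta-\sigma)=\int_{t_0}^T\log|\zeta_\Phi(\sigma+it)|\,dt+O(\log T).\tag{4.1}$$
Indeed, on $\Re s=\sigma_0$ the function $\log\zeta_\Phi$ is an absolutely convergent Dirichlet series without constant term, so that side of the rectangle contributes $O(1)$. On the horizontal sides, polynomial growth and Jensen's formula give $\arg\zeta_\Phi\ll\log T$ [25, §9.4].

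Suppose $\sigma\le-\sigma_0$. In the quadrant of Proposition 3.1, the function $\log(\zeta_\Phi/\chi)$ is holomorphic and $O(t^{-1}+2^{\Re s})$. Moving the segment $[\sigma+it_0,\sigma+iT]$ to the left by $2\log T$ shows that its integral over this segment is $O(\log T)$. Also,
$$\log|\chi(\sigma+it)|=\Big(\frac n2-r\sigma\Big)\log\frac t{2\pi}-\log(D^\sigma H^{1/2})+O(t^{-1}).$$
Hence (4.1) becomes
$$2\pi\sum(\beta-\sigma)=\Big(\frac n2-r\sigma\Big)T\log\frac T{2\pi e}-T\log(D^\sigma H^{1/2})+O(\log T).\tag{4.2}$$
The left side and the main terms are affine in $\sigma$. So (4.2), known at $-\sigma_0$ and $-\sigma_0-1$, holds for every fixed real $\sigma$. Subtracting the case $\sigma=1$ from the case $\sigma=0$ gives $N_\Phi(T)$. The case $\sigma=1/h$ gives the second formula. ∎

## 5. A spacing lemma and deduction of Theorems 1.5 and 1.2

Let $\mathcal D=\{1,2,4,\dots\}^n$. For $M\in\mathcal D$, the dyadic box $B(M)=\mathbb Z^n\cap\prod_i[M_i,2M_i)$ has $V=M_1\cdots M_n$ points. Put
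$$\mathcal N_F(M,\delta)=\#\{(m,m')\in B(M)^2:|F(m)-F(m')|\le\delta\}.$$

**Lemma 5.1.** *For every admissible $F$ there is $c>0$ such that, for all $M\in\mathcal D$,*
$$\mathcal N_F(M,V^{-2/n})\ll V^{2-2/n}\exp(c\sqrt{\log V}).$$

Its proof is given in Section 6 and uses the next two lemmas, which do not depend on it.

Fix an admissible $F$. Let $E(X)$ be the maximum of $\mathcal N_G(M,V^{-2/n})/V^{2-2/n}$ over $G\in\{F,F^*\}$ and all $M\in\mathcal D$ with $V\le X$. Set $E(X)=0$ for $X<1$. We consider the sums
$$S_M(t)=\sum_{m\in\mathbb N^n}\psi(m/M)e^{-itF(m)},$$
where $\psi$ is smooth and supported in $[\frac12,4]^n$. Implied constants depend on $\psi$ only through bounds for it and its derivatives.

**Lemma 5.2.** *There is a constant $\kappa=\kappa(r)$ with the following property. Fix $k\geq1$. For $T\ge1$ and $T/2\le t\le4T$,*
$$S_M(t)=Vt^{-n/2}\Big(\frac t{2\pi}\Big)^{-irt}\sum_{\mu\in\mathcal B}b_\mu(t)e^{itF^*(\mu)}+O(VT^{-k}),$$
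*where $\mathcal B=\{\mu\in\mathbb N^n:T/\kappa\le\mu_iM_i\le\kappa T\text{ for all }i\}$ and $b_\mu^{(j)}(t)\ll T^{-j}$ for $j=0,1,2$.*

*Proof.* Put $p=2\pi M\mu/t$. Poisson summation gives
$$S_M(t)=Ve^{-itF(M)}\sum_{\mu\in\mathbb Z^n}\int\psi(y)e^{it(p\cdot y-F_M(y))}dy.$$
On the support of $\psi$, we have $\partial_iF_M\in[\frac14,2r]$. If $\kappa$ is large and $\mu\notin\mathcal B$, then $p\notin[\frac18,4r]^n$, and so $|p-\nabla F_M|\gg1+|p|$. Repeated integration by parts bounds the integral by $O((T+|\mu|)^{-k-n})$. These terms contribute $O(VT^{-k})$.

For $\mu\in\mathcal B$, both $p$ and the critical point $y(p)$ lie in fixed compact subsets of $C$. The critical point is uniformly non-degenerate, and the critical value is
$$F^*(2\pi\mu/t)+F(M)=F^*(\mu)-r\log(t/2\pi)+F(M).$$
By stationary phase [11, Theorem 7.7.5], the integral equals the corresponding exponential times $t^{-n/2}\sum_{j<k+n}c_j(p)t^{-j}$, with error $O(T^{-k-n})$. The $c_j$ are built from the inverse Hessian and the derivatives of $\psi$ and $F_M$ at $y(p)$. They and their derivatives are therefore bounded uniformly in $M$. Take $b_\mu(t)=\sum_j c_j(2\pi M\mu/t)t^{-j}$, and note that $|\mathcal B|\le\kappa^nT^n/V$. ∎

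**Lemma 5.3.** *For fixed $k$ and all $T\ge1$,*
$$\frac1T\int_T^{2T}|S_M(t)|^2dt\ll\begin{cases}V^{2-2/n}E(2^nV)&V\le T^{n/2},\\ V^{2/n}T^{n-2}E(\kappa^nT^n/V)+V^2T^{-k}&V\ge T^{n/2}.\end{cases}$$

*Proof.* Let $G\in\{F,F^*\}$, $M'\in\mathcal D$ and $\delta>0$. Suppose that $b_m^{(j)}\ll T^{-j}$ on $[T/2,4T]$ for $j\le2$. We claim that
$$\frac1T\int_T^{2T}\Big|\sum_{m\in B(M')}b_m(t)e^{\pm itG(m)}\Big|^2dt\ll\Big(1+\frac1{\delta T}\Big)\mathcal N_G(M',\delta).\tag{5.1}$$
Insert a smooth majorant of $[T,2T]$, expand the square, and integrate by parts twice. The left side is then $\ll\sum_{m,m'}(1+T|G(m)-G(m')|)^{-2}$. Let $n_j$ count the $m$ with $G(m)\in[j\delta,(j+1)\delta)$. Using $2n_jn_{j'}\le n_j^2+n_{j'}^2$, we bound the last sum by $O((1+1/(\delta T))\sum_j n_j^2)$. This proves (5.1).

If $V\le T^{n/2}$, split $S_M$ into $O(1)$ dyadic boxes of sizes $V'\le2^nV$. Apply (5.1) to each, with $\delta=V'^{-2/n}\gg1/T$.

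If $V\ge T^{n/2}$, apply Lemma 5.2 first. The set $\mathcal B$ meets $O(1)$ dyadic boxes, of sizes $V'\le\kappa^nT^n/V\ll T^{n/2}$. The same choice of $\delta$ bounds the contribution of the main term by
$$O\big(V^2T^{-n}(T^n/V)^{2-2/n}E(\kappa^nT^n/V)\big),$$
as required. ∎

*Proof of Theorem 1.5.* We may assume $0<\sigma\le1$. For $T\le t\le2T$, consider
$$\sum_mQ(m)^{-s}e^{-Q(m)/X}=\frac1{2\pi i}\int_{(2)}\xi(s+u)\Gamma(u)X^udu.$$
Move the contour to $\Re u=-a$, where $\frac13<a<\frac12$ and $\sigma-a$ is not a pole of $\xi$. The pole at $u=0$ gives $\xi(s)$, and the poles of $\xi$ give $O(X^2e^{-T})$. The new integral is $O(X^{-1/3}T^B)$ for some $B\geq1$. We take $X=T^{3B}$.

Choose a smooth $\psi_0$, supported in $[\frac12,2]^n$, with $\sum_{M\in\mathcal D}\psi_0(x/M)=1$ on $[1,\infty)^n$. The boxes with $V>X^2$ contribute $O(1)$. Therefore
$$\xi(\sigma+it)=\sum_{M\in\mathcal D,\ V\le X^2}Q(M)^{-\sigma}S_M(t)+O(1),\tag{5.2}$$
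where $F=\log Q$ and $\psi(y)=\psi_0(y)e^{-\sigma F_M(y)}e^{-Q(My)/X}$. These weights have uniformly bounded derivatives of each order.

By Lemma 2.1, the sum of $Q(M)^{-\sigma}$ over all $M$ with a given $V$ is $O(V^{-\sigma r/n})$. Lemma 5.1, applied to $F$ and $F^*$, gives $E(Y)\ll\exp(c\sqrt{\log Y})$ for $Y\ge1$. Apply Minkowski's inequality and Lemma 5.3, with $k$ large. The root mean square of $\xi(\sigma+it)$ on $[T,2T]$ is then
$$\ll1+\sum_{V\le T^{n/2}}V^{\frac{n-1-r\sigma}n}E(2^nV)^{\frac12}+\sum_{T^{n/2}<V\le\kappa^nT^n}T^{\frac n2-1}V^{\frac{1-r\sigma}n}E\Big(\frac{\kappa^nT^n}V\Big)^{\frac12},$$
where $V$ runs over powers of two.

- If $\sigma>(n-1)/r$, the first sum is bounded. The second is $O(T^{(n-1-r\sigma)/2+\varepsilon})$, which is also bounded.
- If $1/r\le\sigma\le(n-1)/r$, each of the $O(\log T)$ terms is $\ll T^{(n-1-r\sigma)/2}\exp(c'\sqrt{\log T})$.
- If $\sigma<1/r$, the first sum is $O(T^{(n-1-r\sigma)/2+\varepsilon})=O(T^{n/2-r\sigma})$. With $U=\kappa^nT^n/V\geq1$, the second is $\ll T^{n/2-r\sigma}\sum_UU^{-(1-r\sigma)/n}E(U)^{1/2}$, and the sum over $U$ is bounded. ∎

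*Proof of Theorem 1.2.* Sum Theorem 1.5 over dyadic intervals, and use the concavity of the logarithm in (4.1). For $\sigma>(n-1)/r$ this gives
$$\sum_{\beta>\sigma}(\beta-\sigma)\ll T.$$
For $0<\sigma<1/r$ it gives
$$2\pi\sum_{\beta>\sigma}(\beta-\sigma)\le\Big(\frac n2-r\sigma\Big)T\log T+O(T).$$
Subtracting (4.2) yields $\sum_{\beta<\sigma}(\sigma-\beta)\ll T$. Choose these two values of $\sigma$ within $\varepsilon/2$ of $(n-1)/r$ and $1/r$. This proves (b), since the interval $[1/r,(n-1)/r]$ has midpoint $1/h$.

If $n=2$, then $1/r=1/h$, and the same argument gives $\sum_{\beta>1/h}(\beta-1/h)\ll T\sqrt{\log T}$. Since $\sum(\beta-1/h)\ll T$ by Theorem 1.1, part (a) follows. ∎

## 6. Proof of Lemma 5.1

We slightly enlarge $\delta$ and then pass to the dual problem, which lives in a smaller box. This kind of induction is due to Robert and Sargos [22] and to Huang [12]. Admissibility makes it uniform in the shape of the box.

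*Step 1: a recursive inequality.* We show that there is $B\ge2$ such that
$$E(X)\le B\big(Y+E(BX/Y^2)\big)\qquad(X,Y\ge1).\tag{6.1}$$
Since $F^{**}=F$, it suffices to treat $\mathcal N_F(M,V^{-2/n})$ with $V\le X$. If $Y>V^{2/n}$, the trivial bound $V^2$ is enough. Otherwise put $T=V^{2/n}/Y\ge1$, and fix $\psi\ge0$ equal to $1$ on $[1,2]^n$. The Fejér kernel
$$\frac1T\int_{-T}^T\Big(1-\frac{|t|}T\Big)e^{it\theta}dt$$
is non-negative, and is $\gg1$ for $|\theta|\le1/T$. Hence
$$\mathcal N_F(M,V^{-2/n})\le\mathcal N_F(M,1/T)\ll\frac1T\int_0^T|S_M(t)|^2dt.$$
The range $0\le t\le1$ contributes $O(V^2/T)$. Cover the rest by intervals $[T',2T']$ with $T'=2^j\le T$. As $T'\le V^{2/n}$, the second case of Lemma 5.3 applies to each, and $V^{2/n}T'^{\,n-2}\le V^{2-2/n}$. With $k=2$ we obtain
$$\mathcal N_F(M,V^{-2/n})\ll\frac{V^2}T+V^{2-2/n}E\Big(\frac{\kappa^nT^n}V\Big)=V^{2-2/n}\Big(Y+E\Big(\frac{\kappa^nV}{Y^n}\Big)\Big).$$
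Since $E$ is non-decreasing and $n\ge2$, this proves (6.1).

*Step 2: iteration.* Let $X$ be so large that $Y=\exp\sqrt{\log X}$ exceeds $B$. By (6.1), $E(X')\le B(Y+E(X'/Y))$ for all $X'>0$. After $j=\lfloor\sqrt{\log X}\rfloor+1$ steps starting from $X$, the argument of $E$ is less than $1$. Therefore
$$E(X)\le jB^jY\ll\exp(c\sqrt{\log X}).\qquad∎$$

## 7. Proof of Theorem 1.4

The function $\zeta_\Phi$ is uniformly almost periodic in each closed half-plane contained in $\sigma>2/h$. By Rouché's theorem, one zero there produces $\gg T$ zeros up to height $T$. So it suffices to derive a contradiction from the assumption that there is none.

As in the method of Bohr and of Davenport and Heilbronn [8], we twist by a completely multiplicative function. Let $\Omega$ count prime factors with multiplicity, and put
$$Z(z,s)=\sum_{m\in\mathbb N^n}z^{\Omega(P(m))}P(m)^{-s}\qquad(|z|\le1,\ \sigma>2/h).$$

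*Step 1: $Z(z,\sigma)$ has no zeros.* For $|z|=1$, Kronecker's theorem shows that $Z(z,\cdot)$ is a locally uniform limit of vertical translates of $\zeta_\Phi$. It tends to $1$ as $\sigma\to\infty$, so it has no zeros by Hurwitz's theorem. The winding number of $Z(\cdot,\sigma)$ along $|z|=1$ is thus independent of $\sigma>2/h$, and it vanishes for large $\sigma$. Hence $Z(z,\sigma)\ne0$ for $|z|\le1$.

*Step 2: upper bounds.* Write $Z_\delta(z)=Z(z,2/h+\delta)$ for small $\delta>0$. For fixed $0<z\le1$, we have the classical bound $\sum_{k\le x}z^{\Omega(k)}\ll x(\log2x)^{z-1}$ [18, §7.4]. Moreover,
$$\Omega(P(m))\ge\sum_i\Omega(m_i)-\Omega(K).$$
Split into the boxes $2^{k_i}\le m_i<2^{k_i+1}$ and use Lemma 2.1. This gives
$$Z_\delta(z)\ll\sum_{k\in\mathbb Z_{\ge0}^n}2^{-(\max k_i-\min k_i)/r-\delta\min k_i}\prod_i(1+k_i)^{z-1}\ll\sum_{j\ge0}(1+j)^{n(z-1)}2^{-\delta j}.$$
Since $n\ge2$, it follows that
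$$Z_\delta(1)\ll\delta^{-1},\qquad Z_\delta(1/3)\ll1.\tag{7.1}$$

*Step 3: a lower bound.* On the cube $[2^j,2^{j+1})^n$, each $\ell_\alpha(m)$ is $O(2^j)$ and takes any given value at most $2^{j(n-1)}$ times. We have $\sum_{k\le x}\Omega(k)\ll x\log\log x$. So the mean of $\Omega(P(m))$ over the cube is at most $B\log j$, for some $B>0$ and all $j\ge2$.

Put $z_1=e^{-1/(2B)}$. By convexity, the mean of $z_1^{\Omega(P(m))}$ is at least $j^{-1/2}$. As $P(m)\asymp2^{jr}$ on the cube,
$$Z_\delta(z_1)\gg\sum_{2\le j\le1/\delta}j^{-1/2}\gg\delta^{-1/2}.\tag{7.2}$$

*Step 4: the contradiction.* By Step 1, the functions $u_\delta=\log|Z_\delta|/\log(1/\delta)$ are harmonic in $|z|<1$. They vanish at $0$, and they are uniformly bounded above by (7.1). By Harnack's inequality, they converge locally uniformly to a harmonic function $u$ along some sequence $\delta\to0$.

We have $u(0)=0$, and $u\le0$ on $|z|\le1/3$ by (7.1). The maximum principle and analyticity force $u\equiv0$. But (7.2) gives $u(z_1)\ge1/2$. ∎

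## 8. Proof of Theorem 1.6

Let $\varphi\ge0$ be smooth, supported in $[-1,1]$ and of integral $1$. Put $\tilde\varphi(s)=\int\varphi(v)e^{sv}dv$. For $U\ge1$, define
$$R_U(x)=\int\varphi(v)R_\Phi(xe^{v/U})\,dv=\frac1{2\pi i}\int_{(2)}\zeta_\Phi(s)\tilde\varphi(s/U)x^s\frac{ds}s.$$
Then $R_U(xe^{-1/U})\le R_\Phi(x)\le R_U(xe^{1/U})$. Move the contour to $\sigma=\varepsilon$, where $\zeta_\Phi$ has no pole in $(0,\varepsilon]$. Near the poles, $\tilde\varphi(s/U)e^{\pm s/U}=1+O(1/U)$. So for both outer terms the residues give the main term of the theorem, with error $O(x^{2/h+\varepsilon}/U)$.

For $T\le t\le2T$, insert Lemma 5.2 into (5.2). Up to $O(1)$, this writes $\zeta_\Phi(\varepsilon+it)x^{it}$ as a sum of terms
$$a(t)\exp\Big(it\Big(\log(Kx)+F^*(\mu)-r\log\frac t{2\pi}\Big)\Big).$$
Since $|\mathcal B|\ll T^n/V$ and $\sum_MQ(M)^{-\varepsilon}\ll1$, the amplitudes satisfy
$$\sum\big(\sup|a|+T\sup|a'|\big)\ll T^{n/2}.$$
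Each phase has second derivative $-r/t$. By the second derivative test [25, Lemma 4.4], the integral of $\zeta_\Phi(\varepsilon+it)x^{it}$ over any subinterval of $[T,2T]$ is $O(T^{(n+1)/2})$, uniformly in $x$.

On $[T,2T]$, the supremum and total variation of $\tilde\varphi(s/U)/s$ are $O(T^{-1}(1+T/U)^{-n})$. Integrate by parts and sum over dyadic $T$, treating negative $t$ by conjugation. The integral on $\sigma=\varepsilon$ is then $O(x^\varepsilon U^{(n-1)/2})$. The choice $U^{(n+1)/2}=x^{2/h}$ completes the proof. ∎
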